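# Generators and maximal subclones of Gavrilov's clone $T_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern proved that the clone $T_2$ of nowhere injective operations is not countably generated over the unary operations. We prove in ZFC that exactly $\aleph_1$ generators are needed, and that $T_2$ is the union of a chain of Borel clones with one non-unary generator each. We show that $T_2$ generates the maximal clone $\operatorname{Pol}(T_2)$, and we give an explicit cofinal family of its proper subclones containing the unary operations. Finally, we construct one operation that, together with the unary operations, generates a non-Borel clone.

## 1. Introduction

All operations are on $\mathbb N$. Write $\mathcal O^{(1)}$ for the set of unary operations, $\langle F\rangle$ for the clone generated by $F$, and $\langle F\rangle_1=\langle F\cup\mathcal O^{(1)}\rangle$. A *binary clone* is the binary part $C^{(2)}$ of a clone $C$. For a binary clone $H$, the clone $\operatorname{Pol}(H)$ consists of all $f$ such that $f(g_1,\dots,g_n)\in H$ whenever all $g_i\in H$. Its binary part is $H$. The *relative rank* of a clone or binary clone is the least number of operations generating it together with $\mathcal O^{(1)}$.

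The *rows* of a binary operation $f$ are the functions $f_x=f(x,\cdot)$, and its *columns* are the functions $f(\cdot,y)$.

- $T_1$ consists of those $f$ for which all rows, or all columns, have finite range.
- $T_2$ consists of those $f$ that, for all infinite $X,Y$, are injective neither on $\{(x,y)\in X\times Y:x<y\}$ nor on $\{(x,y)\in X\times Y:x>y\}$.

### Previous results

Gavrilov [2] proved that $\operatorname{Pol}(T_1)$ and $\operatorname{Pol}(T_2)$ are the only maximal clones containing $\mathcal O^{(1)}$. Goldstern [3] showed that $T_2$, $\operatorname{Pol}(T_2)$ and $T_1\cap T_2$ are complete coanalytic, so their relative ranks lie between $\aleph_1$ and $2^{\aleph_0}$. He also wrote $T_2$ as the union of an $\omega_1$-chain of Borel binary clones covering all analytic subclones. He posed four problems:

1. Analyze the interval $[\langle T_2\rangle,\operatorname{Pol}(T_2)]$ (see also [4, 9]).
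2. Can each member of such a chain be generated by a single function?
3. Find a cofinal family among all proper subclones of $T_2$ above $\mathcal O^{(1)}$.
4. Can a Borel set, perhaps even one of the form $\mathcal O^{(1)}\cup\{f_1,\dots,f_n\}$, generate a non-Borel clone?

Pinsker [8] showed that the interval $[\langle T_1\rangle,\operatorname{Pol}(T_1)]$ is an infinite chain. Goldstern, Sági and Shelah [6] constructed $2^{2^{\aleph_0}}$ clones above $\mathcal O^{(1)}$, even with a common binary part. Goldstern, Pinsker and Shelah [5] answered the first part of Problem 4 with a closed set of unary operations. Their clone does not contain $\mathcal O^{(1)}$. I know of no earlier solution of Problems 1–3 or of the second part of Problem 4.

### New results

We solve all four problems in ZFC.

**Theorem A.** $\langle T_2\rangle=\operatorname{Pol}(T_2)$.

**Theorem B.** The relative ranks of $T_2$, $\operatorname{Pol}(T_2)$ and $T_1\cap T_2$ are exactly $\aleph_1$. Moreover, $T_2$ is the union of a strictly increasing chain $(C_\xi)_{\xi<\omega_1}$ of Borel binary clones, each generated over $\mathcal O^{(1)}$ by one binary operation. Every analytic subset of $T_2$ lies in some $C_\xi$.

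Sections 6 and 7 define binary clones $D_\xi$ $(\xi<\omega_1)$ and $\mathcal N$.

**Theorem C.** The clones
$$\operatorname{Pol}(T_1\cap T_2),\qquad \operatorname{Pol}(\mathcal N),\qquad \operatorname{Pol}(D_\xi)\quad(\xi<\omega_1)$$
are proper subclones of $\operatorname{Pol}(T_2)$, and every proper subclone containing $\mathcal O^{(1)}$ lies in one of them. The first two are the only coatoms of $[\langle\mathcal O^{(1)}\rangle,\operatorname{Pol}(T_2)]$. The others form a strictly increasing chain and lie below no coatom, so the interval is not dually atomic. The same holds for binary clones, with "$\operatorname{Pol}$" deleted.

**Theorem D.** There is $R:\mathbb N^3\to\{0,1\}$ such that $\langle R\rangle_1$ is complete analytic, and hence not Borel.

## 2. Preliminaries

Countable sets of finite objects are identified with $\mathbb N$ by fixed codings, and $\ulcorner\cdots\urcorner$ denotes the code of a tuple. We write $\preceq$ for "initial segment" and $\oplus$ for the natural sum of ordinals. The ordinals below a power of $\omega$ are closed under $\oplus$.

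### Free sets and rank

Let $\Omega$ be the compact space of ultrafilters on $\mathbb N$. For unary $s,t$, let $\{s=t\}$ be the clopen set of ultrafilters containing $\{y:s(y)=t(y)\}$. For $p$ in this set we say that $s=t$ *at* $p$. Numbers are identified with constant functions, and $t$ is *constant at* $p$ if $t=n$ at $p$ for some $n$. For $P\subseteq\Omega$ put
$$t[P]=\{n:P\cap\{t=n\}\ne\emptyset\}.$$
Every unary function extends to a continuous map $\Omega\to\Omega$.

For a family $(t_x)$ of unary functions, a set $S$ of indices is *free at* $p$ if the $t_x$, $x\in S$, are nonconstant and pairwise different at $p$. It is *free* if it is free at some $p$. A finite $S$ is free iff for every $m$ there is $y$ such that the numbers $t_x(y)$, $x\in S$, are distinct and exceed $m$. By compactness, a set is free iff its finite subsets are free. The family is *thin* if it has no infinite free set. Finite unions of thin families are thin.

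**Lemma 1.** $f\in T_2$ iff its rows and its columns form thin families.

*Proof.* If $f$ is injective on $\{(x,y)\in X\times Y:x<y\}$, then $X$ is free at every nonprincipal ultrafilter containing $Y$. Conversely, let $X$ be infinite and free. Choose $x_0<y_0<x_1<y_1<\cdots$, with $x_i\in X$, so that at stage $j$ the numbers $f(x_i,y_j)$, $i\le j$, are distinct and exceed those from earlier stages. Then $f\notin T_2$. Columns are symmetric. ∎

Let $K$ be a nonempty family of finite subsets of $\mathbb N$, closed under subsets and without infinite increasing chains. Put
$$r_K(S)=\sup\{r_K(S')+1:S\subsetneq S'\in K\},\qquad \operatorname{rk}K=r_K(\emptyset).$$
For $f\in T_2$, let $K_f$ be the family of finite sets free for its rows, and write $r_f=r_{K_f}$. Let $\rho(f)<\omega_1$ be the maximum of $\operatorname{rk}K_f$ and the corresponding rank for the columns.

Fix a strictly increasing function $m_f$ with the following property and its analogue for columns:

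> **(1)** If $S\subseteq[0,n]$ and, for some $y$, the numbers $f(x,y)$, $x\in S$, are distinct and exceed $m_f(n)$, then $S\in K_f$.

Such a function exists because $[0,n]$ has finitely many subsets.

### Flattenings

Fix a bijection $x\mapsto((x)_1,\dots,(x)_n)$ from $\mathbb N$ to $\mathbb N^n$. For $n$-ary $f$ and $I\subseteq\{1,\dots,n\}$, the *flattening* $f^I(x,y)$ is obtained by putting $(x)_i$ in position $i\in I$ and $(y)_i$ in position $i\notin I$. For a finite set $A$ of unary functions, put
$$\mathcal H_A(f)=\{f(s_1,\dots,s_n):s_i\in A\cup\mathbb N\}.$$
Fixing the positions of the constants, and the members of $A$ in the other positions, shows:

> **(2)** $\mathcal H_A(f)$ is a finite union of families $\{t\circ a:t\text{ a row of }f^I\}$, with $a$ unary.

Call a set $H$ of binary operations *robust* if it contains the essentially unary ones, is closed under transposition and unary substitutions for the variables, and satisfies:

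> **(∗)** If $g_1,\dots,g_n$ and all flattenings of $f$ belong to $H$, then $f(g_1,\dots,g_n)\in H$.

A robust set is a binary clone. If $H$ is robust and $C\supseteq\mathcal O^{(1)}$ is a clone with $C^{(2)}\subseteq H$, then $C\subseteq\operatorname{Pol}(H)$.

The first assertion below restates a known description of $\operatorname{Pol}(T_2)$; see [4, §3.3].

**Lemma 2.** $f\in\operatorname{Pol}(T_2)$ iff every $\mathcal H_A(f)$ is thin. Both $T_2$ and $T_1\cap T_2$ are robust.

*Proof.* If $f\in\operatorname{Pol}(T_2)$, its flattenings lie in $T_2$. If its flattenings lie in $T_2$, then every $\mathcal H_A(f)$ is thin by (2).

Suppose every $\mathcal H_A(f)$ is thin, and let $g_1,\dots,g_n\in T_2$ and $p\in\Omega$. For some finite $A$, each row of each $g_i$ agrees at $p$ with a member of $A\cup\mathbb N$. Each row of $f(g_1,\dots,g_n)$ then agrees at $p$ with a member of $\mathcal H_A(f)$. So its rows, and likewise its columns, are thin. This proves the equivalence and (∗) for $T_2$.

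For (∗) in $T_1$, choose $I$ so that $g_i$ has finite-range rows for $i\in I$ and finite-range columns for $i\notin I$. If $f^I$ has finite-range rows, so does $f(g_1,\dots,g_n)$, and likewise for columns. The other conditions are immediate. ∎

### Adequate clones

A binary operation is *bounded* if all its rows and all its columns have finite range. Let $\operatorname{sw}(c,x,y)$ be $x$ if $c=0$, and $y$ otherwise. A clone is *adequate* if it contains $\mathcal O^{(1)}$, $\operatorname{sw}$, and all bounded operations. An adequate clone is closed under definitions by finitely many cases, when the cases are Boolean combinations of binary relations.

Let $\chi$ be the characteristic function of $x>y$, and let $\operatorname{sel}(c,x)=\operatorname{sw}(c,x,0)$. For a binary string $s$, let $B(n,s)=s{\restriction}n$ if $n\le|s|$, and the empty string otherwise. The operations $\chi$ and $B$ are bounded. The operations $\max$ and $\operatorname{sel}$ lie in $T_2$, have rank $\rho=1$, and generate $\operatorname{sw}$ over $\mathcal O^{(1)}$.

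**Lemma 3.** A clone is adequate if it contains $\mathcal O^{(1)}$, $\operatorname{sw}$, $\chi$, and an operation agreeing with $B(n,s)$ for $1\le n\le|s|$.

*Proof.* Let $b$ be bounded and let $F(x)=\max_y b(x,y)$. Let $v(y)$ be a concatenation of blocks numbered $0,\dots,y$, where block $x$ has length $F(x)+1$ and contains exactly $b(x,y)$ ones. Let $u(x)$ be the total length of blocks $0,\dots,x$. For $x\le y$, a unary function recovers $b(x,y)$ from $B(u(x),v(y))$. Treat $x>y$ symmetrically, and combine the cases using $\chi$ and $\operatorname{sw}$. ∎

In particular, $\langle T_2\rangle$ is adequate.

## 3. Proof of Theorem A

We show by induction on $n$ that every $n$-ary $f\in\operatorname{Pol}(T_2)$ lies in $\langle T_2\rangle$. This is clear for $n\le2$, so let $n\ge3$. Distinguishing cases by the order of the arguments, it suffices to represent $f(\bar x,y,z)$ on the region $\max\bar x\le y\le z$.

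Define an $(n-1)$-ary operation by
$$h(\bar x,\ulcorner y,z\urcorner)=\begin{cases}
0&\text{if }\max\bar x>y,\\
2f(\bar x,y,z)&\text{if }\max\bar x\le y\text{ and }f(\bar x,y,z)\le y,\\
2\ulcorner\bar x',y\urcorner+1&\text{otherwise.}
\end{cases}$$
Here $\bar x'$ is the lexicographically least tuple in $[0,y]^{n-2}$ with $f(\bar x',y,z)=f(\bar x,y,z)$. For fixed $y$, the operation $h$ takes finitely many values, and there are only finitely many functions $h(\cdot,\ulcorner y,z\urcorner)$.

We claim that $h\in\operatorname{Pol}(T_2)$. Fix $p$ and a finite $A$. Suppose $h(\bar s,w)\in\mathcal H_A(h)$ is nonconstant at $p$, and write $w=\ulcorner y,z\urcorner$ with unary functions $y,z$. Then:

- $y$ is nonconstant at $p$, so $w\in A$;
- $\max\bar s\le y$ on a set in $p$;
- $f(\bar s,y,z)$ is nonconstant at $p$, since otherwise the second case would make $h(\bar s,w)$ constant at $p$.

For fixed $w$, two such members of $\mathcal H_A(h)$ agree at $p$ whenever the corresponding functions $f(\bar s,y,z)$ do. By Lemma 2 for $f$, there are finitely many possibilities up to equality at $p$. Thus $\mathcal H_A(h)$ is thin, proving the claim. By induction, $h\in\langle T_2\rangle$.

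For $y\le z$, put $b(y,z)=\ulcorner y,z'\urcorner$, where $z'$ is least with $h(\cdot,\ulcorner y,z'\urcorner)=h(\cdot,\ulcorner y,z\urcorner)$. For $y>z$, put $b(y,z)=0$. Then $b$ is bounded. Also define
$$e(2v,z)=v,\qquad e(2\ulcorner\bar x',y\urcorner+1,z)=f(\bar x',y,z).$$
This is defined by cases from two members of $T_2$, so $e\in T_2$. On the required region,
$$f(\bar x,y,z)=e\bigl(h(\bar x,b(y,z)),z\bigr).\qquad∎$$

## 4. Bracket-matching operations

Let $1\le\alpha<\omega_1$. Take opening brackets $\mathsf o_\beta$ $(\beta<\alpha)$ and closing brackets $\mathsf c_n$ $(n\in\mathbb N)$. Brackets are matched in the usual way, ignoring their labels. An *$\alpha$-word* is a finite word in which every closing bracket has a mate, and every opening bracket has a smaller label than all brackets still open before it. Unclosed brackets are allowed.

For $\alpha$-words $\sigma,w$, define $S_\alpha(\sigma,w)$ as follows. If $\sigma\preceq w$ and $\sigma$ ends in an opening bracket that is closed in $w$, the value is the initial segment of $w$ ending at its mate. Otherwise the value is the empty word. Let $\operatorname{lab}$ be a unary operation that reads the label of a final closing bracket.

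**Lemma 4.** $S_\alpha\in T_1\cap T_2$, and $\alpha\le\rho(S_\alpha)\le\omega\cdot\alpha$.

*Proof.* The columns have finite range. If two different rows $\sigma,\sigma'$ are nonconstant at the same point, the words are comparable, say $\sigma\prec\sigma'$. The last bracket of $\sigma$ is still open in $\sigma'$, since otherwise row $\sigma$ would be constant at that point. Thus a free set is a chain with decreasing last labels, and is finite.

To a nonempty free set $S$ whose longest member $\sigma$ ends in $\mathsf o_\beta$, assign $\omega\beta+(|\sigma|-|S|)$. This ordinal strictly decreases as $S$ grows, giving the upper bound.

If $\alpha>\beta_1>\dots>\beta_k$, the nonempty initial segments of $\mathsf o_{\beta_1}\cdots\mathsf o_{\beta_k}$ form a free set. By induction on $\beta_k$, its rank is at least $\beta_k$. This gives the lower bound. ∎

**Proposition 5.** An adequate clone $C$ containing $S_\alpha$ contains every $g\in T_2$ with $\rho(g)\le\alpha$.

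*Proof.* We use the following observation.

> **Lookup.** Let $w(y)$ be an $\alpha$-word for each $y$. For some pairs $(x,y)$, let $\sigma(x,y)\preceq w(y)$ end in an opening bracket whose mate in $w(y)$ has label $n(x,y)$. If $\sigma(x,y)$ takes finitely many values for each fixed $x$, then $n$ extends to a member of $C$.

Indeed, $\sigma$, extended by the empty word, is bounded, and $n=\operatorname{lab}S_\alpha(\sigma,w)$ on its domain.

Write $m=m_g$ and $r=r_g$. By symmetry, it suffices to represent $g$ on $x\le y$. Where also $g(x,y)\le m(x)$, it agrees with a bounded operation. It remains to treat
$$\Delta=\{(x,y):x\le y,\ g(x,y)>m(x)\}.$$

*Step 1: intervals.* Fix $y$, and let $V_y=\{g(x,y):(x,y)\in\Delta\}$. For $v\in V_y$, define the following, all depending on $y$:
$$a(v)=\min\{x:g(x,y)=v\},\qquad b(v)=m(a(v)),\qquad I(v)=[b(v),v).$$
The map $a$ is injective, and $a(v)\le b(v)<v$. By (1), the set
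$$A(t,y)=\{a(v):t\in I(v)\}\subseteq[0,t]$$
is free for every $t$.

Recursively, in increasing order of $v$, put
$$c(v)=\max\bigl(\{b(v)\}\cup\{v'\in V_y:v'<v,\ c(v')\le b(v)<v'\}\bigr).$$
Let $J(v)=[c(v),v)$, a nonempty subinterval of $I(v)$.

Any two of the intervals $J(v)$ are nested or disjoint. Otherwise take $c(v')<c(v)<v'<v$ with $v$ least. If $c(v')\le b(v)$, the definition gives $c(v)\ge v'$, a contradiction. Hence $b(v)<c(v')<c(v)$, so $c(v)=v''$ for some $v''$ with $c(v'')\le b(v)$. Then $c(v'')<c(v')<v''<v'$, contradicting the minimality of $v$.

*Step 2: two lookups.* Write the intervals $J(v)$ as a bracket word $w(y)$, respecting nesting and left-to-right order. Give $J(v)$ the closing label $v$ and the opening label
$$r(\{a(v'):J(v')\supseteq J(v)\}).$$
The displayed set is a nonempty subset of $A(c(v),y)$. So the opening labels are defined and below $\alpha$, and they decrease under nesting. Thus $w(y)$ is an $\alpha$-word.

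Suppose $c(v)\le t$, and consider the initial segment ending at the opening bracket of $J(v)$. It has at most $t+1$ opening brackets, their labels are ranks of subsets of $[0,t]$, and its closing labels are at most $t$. For fixed $t$, only finitely many such segments occur as $y$ and $v$ vary. Lookup gives $L\in C$ with
$$L(\ulcorner a(v),t\urcorner,y)=v\qquad(v\in V_y,\ c(v)\le t).$$

There is also $P\in C$ with
$$P(a,\ulcorner t,S\urcorner)=\ulcorner a,t\urcorner\qquad(a\in S\in K_g).$$
For $S=\{a_1<\dots<a_k\}$, use $k$ nested pairs, the $i$th having opening label $r(\{a_1,\dots,a_i\})$ and closing label $\ulcorner a_i,t\urcorner$. The initial segment needed for $a$ depends only on $S\cap[0,a]$, so Lookup applies.

Finally, put $E(t,y)=\ulcorner t,A(t,y)\urcorner$ if $A(t,y)\neq\emptyset$, and $E(t,y)=0$ otherwise. This operation is bounded.

*Step 3: computing $g$.* Let $(x,y)\in\Delta$ and $v=g(x,y)$. Since $a(v),b(v)\le m(x)$ and $x\le y$, both $a(v)$ and $b(v)$ are given by bounded operations of $(x,y)$.

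Either $c(v)=b(v)$, or $c(v)=v'\in V_y$ with $a(v')\le c(v')\le m(x)$. In the second case
$$c(v)=L(\ulcorner a(v'),m(x)\urcorner,y),$$
and the first argument is again given by a bounded operation of $(x,y)$. Hence $c(v)$ is given by a member of $C$. So is
$$g(x,y)=L\bigl(P(a(v),E(c(v),y)),\,y\bigr).\qquad∎$$

**Lemma 6.** An adequate clone containing $S_\gamma$ and $S_\delta$ contains $S_{\gamma\cdot\delta}$.

*Proof.* By cases, we need only represent the nonempty values $S_{\gamma\delta}(\sigma,w)$. We may therefore first close all open brackets of $w$, which is a unary operation. View the matched pairs of $w$ as the nodes of a forest. Write each opening label as $\gamma\xi+\eta$, with $\xi<\delta$ and $\eta<\gamma$. Cut every edge along which $\xi$ changes.

For each resulting component $G$, let $w_G$ consist of its brackets, in their original order. Use $\eta$ as the opening label, and label each closing bracket by the initial segment of $w$ ending there. Then $w_G$ is a $\gamma$-word.

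Let $w'$ consist of the outermost pairs of the components. Use $\xi$ as the opening label and $w_G$ as the closing label for $G$. Then $w'$ is a $\delta$-word.

Suppose $\sigma\preceq w$ ends at an opening bracket in $G$. Let $\sigma''\preceq w_G$ end at that bracket, and let $\sigma'\preceq w'$ end at the opening bracket representing $G$. Both words depend only on $\sigma$, because any component closed within $\sigma$ lies entirely within $\sigma$. Now
$$S_{\gamma\delta}(\sigma,w)=\operatorname{lab}S_\gamma\bigl(\sigma'',\operatorname{lab}S_\delta(\sigma',w')\bigr).\qquad∎$$

## 5. Proof of Theorem B

**Lemma 7.** Let $\lambda\geq\omega$ be a power of $\omega$. If $\rho(f),\rho(g),\rho(h)<\lambda$, then $\rho(f(g,h))<\lambda^3$.

*Proof.* To bound the rank of a family $K$, it suffices to assign an ordinal to each injective finite sequence with range in $K$, so that appending a term strictly decreases it. The ordinal of the empty sequence then bounds $\operatorname{rk}K$. We do this three times.

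(a) Put $K\vee K'=\{S\cup S':S\in K,\ S'\in K'\}$. Assign the maximum of $r_K(S)\oplus r_{K'}(S')$ over partitions of the range into such sets. This gives
$$\operatorname{rk}(K\vee K')\le\operatorname{rk}K\oplus\operatorname{rk}K'.$$

(b) Let $L$ consist of the finite sets that some column of $g$ maps injectively onto a member of $K_f$. Cut a sequence with range in $L$ from the left into blocks $X_1,\dots,X_j\notin K_g$, each as short as possible, and a remainder $X\in K_g$.

By (1), there are distinct $c_i\le m_g(\max X_i)$ with $\{c_1,\dots,c_j\}\in K_f$. Let $\mu$ be the maximum of $r_f(\{c_1,\dots,c_j\})$ over the finitely many such choices. Assign
$$(\operatorname{rk}K_g+1)\cdot\mu+r_g(X).$$
Appending a term either completes a block and lowers $\mu$, or preserves $\mu$ and lowers $r_g(X)$. Hence $\operatorname{rk}L<\lambda^2$. By (a), $L'=L\vee K_g$ also has rank below $\lambda^2$.

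(c) Let $M$ consist of the finite sets that have a partition into nonempty sets $G_1,\dots,G_j\in L'$ whose transversals all lie in $K_h$. To a sequence with range in $M$, assign the maximum, over such partitions, of
$$\lambda^2\cdot r_h(\{x_1,\dots,x_j\})+\bigoplus_i r_{L'}(G_i),$$
where $x_i$ is the earliest term belonging to $G_i$. Deleting the last term of the sequence raises this expression: if that term forms a part by itself, the first summand rises, and otherwise the second does. Hence $\operatorname{rk}M<\lambda^3$.

Now let $S$ be finite and free at $p$ for the rows of $f(g,h)$. Let $S'$ consist of the $x\in S$ for which $h_x$ is nonconstant at $p$. Partition $S'$ by equality of the $h_x$ at $p$. Every transversal lies in $K_h$.

Within one part, the $g_x$ are pairwise different at $p$. The indices with $g_x$ nonconstant form a member of $K_g$. For the other indices, $g_x=c_x$ at $p$ for distinct numbers $c_x$. These numbers form a set free for the rows of $f$ at the common point $h_x(p)$, so those indices form a member of $L$. Thus $S'\in M$.

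For $x\in S\setminus S'$, the row $g_x$ is nonconstant at $p$. So $S\setminus S'$ lies in the analogous family obtained by interchanging $g,h$ and transposing $f$. Apply (a). Columns are symmetric. ∎

For $\xi<\omega_1$, put
$$\gamma_\xi=\omega^{\omega^\xi},\qquad C_\xi=\{f\in T_2:\rho(f)<\gamma_{\xi+1}\}.$$
Each $\gamma_\xi^k$ is a power of $\omega$, and $\gamma_{\xi+1}=\sup_k\gamma_\xi^k$. By Lemma 7, $C_\xi$ is a binary clone. By Lemma 4, $S_{\gamma_\xi}\in C_\xi\setminus C_\eta$ for $\eta<\xi$. So the chain is strictly increasing, and its union is $T_2$.

**One generator.** The operations $\max,\operatorname{sel},\chi,B,S_{\gamma_\xi}$ belong to $C_\xi$. Over $\mathcal O^{(1)}$ they generate an adequate clone. It contains every $S_{\gamma_\xi^k}$, $k\ge1$, by Lemma 6, and hence contains $C_\xi$ by Proposition 5. Call the five operations $f^0,\dots,f^4$, and put
$$G(5x+i,y)=f^i(x,y)\qquad(i<5).$$
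Then $G\in C_\xi$ by cases, and $C_\xi=\langle G\rangle_1^{(2)}$.

**Borelness.** For finite $S$, the set $Y_{S,0}$ of binary operations for whose rows $S$ is not free is Borel. So are the sets
$$Y_{S,\alpha}=Y_{S,0}\cup\bigcup_{\beta<\alpha}\ \bigcap_{S'\supsetneq S\text{ finite}}Y_{S',\beta}\qquad(\alpha<\omega_1).$$
Membership in $Y_{\emptyset,\alpha}$ says that the rows are thin with rank below $\alpha$. The same applies to columns, so $C_\xi$ is Borel.

The tree of injective sequences with free range depends in a Borel way on $f$. An analytic set of well-founded trees has ranks bounded below $\omega_1$ [7, §31]. Hence every analytic subset of $T_2$ lies in some $C_\xi$.

**Relative ranks.** The chain shows that $\aleph_1$ operations generate $T_2$ over $\mathcal O^{(1)}$. By Theorem A they also generate $\operatorname{Pol}(T_2)$. Again by Theorem A, a countable subset of $\operatorname{Pol}(T_2)$ lies in some $\langle C_\xi\rangle$, which omits $S_{\gamma_{\xi+1}}\in T_1\cap T_2$. This recovers Goldstern's lower bound for all three clones. It remains to generate $T_1\cap T_2$ by $\aleph_1$ of its own members.

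Fix $\alpha<\omega_1$. For $f$ with $\rho(f)\le\alpha$, let the *record* $u_f(n)$ consist of:

- $n$, the table of $f$ on $[0,n]^2$, and $m_f(0),\dots,m_f(n)$;
- for rows and columns separately, the free subsets of $[0,n]$ and their ranks.

There are countably many records, ordered by restriction. Put $U(s,t)=f(i,j)$ if $s=u_f(i)$ and $t=u_f(j)$ for some such $f$, and $U(s,t)=0$ otherwise. The longer record determines this value.

We check that $U\in T_2$. Suppose an infinite set is free for the rows at $p$. Then $p$ is nonprincipal. A record has finitely many restrictions, so each member of the free set is a restriction of $p$-almost every $t$. The set is therefore a chain $s_0,s_1,\dots$, with levels $n_0<n_1<\cdots$.

For each $k$, choose $t=u_f(j)$ extending $s_k$ so that the numbers $U(s_i,t)=f(n_i,j)$, $i\le k$, are distinct and exceed the number $m_f(n_k)$ recorded in $s_k$. By (1), $s_k$ records $\{n_0,\dots,n_k\}$ as free. The recorded ranks of these sets strictly decrease with $k$, which is impossible. Columns are symmetric.

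Thus $U_\alpha(\ulcorner s,k\urcorner,t)=\min(U(s,t),k)$ belongs to $T_1\cap T_2$. If $\rho(f)\le\alpha$ and $f(x,y)\le F(x)$ for all $x,y$, then
$$f(x,y)=U_\alpha(\ulcorner u_f(x),F(x)\urcorner,u_f(y)).$$
Transposition handles the case $f(x,y)\le F(y)$. So the $U_\alpha$ generate $T_1\cap T_2$ over $\mathcal O^{(1)}$. ∎

## 6. A dimension

For Theorem C we need a second ordinal invariant, modelled on transfinite inductive dimension. For unary $t$ and a finite set $A$ of unary functions, let $Z(t,A)$ be the closed set of points at which $t$ differs from every member of $A\cup\mathbb N$.

Let $\mathcal F$ be a countable set of unary functions, and let $P\subseteq\Omega$ be closed. Recursively, $d(\mathcal F,P)\le\alpha$ means that $P$ is the union of a countable, possibly empty, collection of closed *pieces* $Q$, each having a finite set $A$ and an ordinal $\beta<\alpha$ such that
$$d(\mathcal F,Q\cap Z(t,A))\le\beta\quad\text{for all }t\in\mathcal F.$$
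Let $d(\mathcal F,P)$ be the least such $\alpha$, or $\infty$ if there is none. It is $0$ exactly when $P$ is empty. We use four elementary properties.

**(d1)** The dimension is monotone in both arguments. A closed set covered by countably many closed sets of dimension at most $\alpha$ has dimension at most $\alpha$.

**(d2)** $d(\{t\circ a:t\in\mathcal F\},a^{-1}P)\le d(\mathcal F,P)$. This follows by induction, taking preimages of pieces.

**(d3)** $d(\mathcal F\cup\mathcal F',P)\le\alpha\oplus\alpha'$ if $d(\mathcal F,P)\le\alpha$ and $d(\mathcal F',P)\le\alpha'$. Induct on $\alpha\oplus\alpha'$. Given pieces $(Q,A,\beta)$ and $(Q',A',\beta')$, use $Q\cap Q'$, the set $A\cup A'$, and the ordinal $\max(\beta\oplus\alpha',\alpha\oplus\beta')$.

**(d4)** One may require $A\subseteq\mathcal F$. For each $a\in A$ in turn, cover $Q$ by the sets $Q\cap\{a=t\}$, $t\in\mathcal F$, and the closed remainder. Replace $a$ by $t$ on the former sets, and delete $a$ on the remainder.

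For $f\in T_2$, let $d(f)$ be the larger of the dimensions of $\Omega$ for its rows and for its columns. Then
$$d(f)\le\rho(f)+1.\tag{3}$$
Indeed, by induction on $r_f(S)$, the set of points where $S\in K_f$ is free has dimension at most $r_f(S)+1$: use one piece, with $A=\{f_x:x\in S\}$ and $\beta=r_f(S)$.

Define
$$D_\xi=\{f\in T_2:d(f)<\gamma_{\xi+1}\}\supseteq C_\xi.$$

**Lemma 8.** Each $D_\xi$ is robust.

*Proof.* By (d1) and (d2), only (∗) needs proof. Choose $\lambda=\gamma_\xi^k$ above the dimensions of $g_1,\dots,g_n$ and of all flattenings of $f$. Let $\mathcal G$ consist of the rows of the $g_i$, and let
$$\mathcal H=\{f(s_1,\dots,s_n):s_i\in\mathcal G\}.$$
By (2), (d2) and (d3), we have $d(\mathcal G,\Omega)<\lambda$ and $d(\mathcal H_A(f),\Omega)<\lambda$ for every finite $A$.

We prove by induction on $\alpha$ that $d(\mathcal G,P)\le\alpha$ implies $d(\mathcal H,P)\le\lambda\alpha$. Fix a piece $(Q,A,\beta)$ of $P$. By an inner induction on $\eta$, we show that for closed $P'\subseteq Q$,
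$$d(\mathcal H_A(f),P')\le\eta\quad\Longrightarrow\quad d(\mathcal H,P')\le\lambda\beta+\eta.$$

Take a piece $(Q',A',\eta')$ of $P'$, where $\eta'<\eta$. For $s_1,\dots,s_n\in\mathcal G$, the set $Q'\cap Z(f(s_1,\dots,s_n),A')$ is covered by the countably many sets
$$Q\cap Z(s_i,A)\quad(i\le n),\qquad Q'\cap Z(t,A')\quad(t\in\mathcal H_A(f)).$$
Indeed, outside the first sets every $s_i$ agrees with a member of $A\cup\mathbb N$. By the two induction hypotheses, all these sets have $\mathcal H$-dimension at most $\lambda\beta+\eta'$. With (d1), this completes the inner induction.

Consequently $d(\mathcal H,Q)\le\lambda\beta+\lambda\le\lambda\alpha$, and (d1) completes the outer induction. Thus $d(\mathcal H,\Omega)<\lambda^2$. The family $\mathcal H$ contains the rows of $f(g_1,\dots,g_n)$, and columns are symmetric. The composition lies in $T_2$ by Lemma 2. ∎

When $\mathbb N$ codes words, let $\Omega_\tau$ be the clopen set of ultrafilters containing the set of extensions of $\tau$.

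**Lemma 9.** $d(S_\alpha)>\alpha$.

*Proof.* Dimensions here refer to the rows $t_\sigma$ of $S_\alpha$. Let $h(\sigma)$ be the label of the innermost open bracket of $\sigma$, or $\alpha$ if there is none. A *continuation* of $\sigma$ is an $\alpha$-word extending $\sigma$ that closes none of the brackets open in $\sigma$. A closed set *fills* $\sigma$ if it meets $\Omega_\tau$ for every continuation $\tau$ of $\sigma$.

We prove by induction on $h(\sigma)$ that any $P$ filling $\sigma$ has dimension greater than $h(\sigma)$. The lemma is the case where $P=\Omega$ and $\sigma$ is empty.

Suppose instead that $P$ has pieces $(Q_i,A_i,\beta_i)$, $i\in\mathbb N$, with $\beta_i<h(\sigma)$. By (d4), assume each $A_i$ consists of rows.

Some $Q_i$ fills a continuation $\sigma'$ having the same open brackets as $\sigma$. Otherwise we could choose such continuations $\sigma_0\preceq\sigma_1\preceq\cdots$ with $Q_i\cap\Omega_{\sigma_i}=\emptyset$: at each stage, extend to avoid $Q_i$, and then close the new brackets. By compactness, $P\cap\bigcap_i\Omega_{\sigma_i}$ would contain a point outside all the pieces.

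Append pairs $\mathsf o_0\mathsf c_0$ to $\sigma'$ until $\pi=\sigma'\mathsf o_{\beta_i}$ is longer than the indices of the rows in $A_i$. Rows with different indices never share a nonempty value, so $Z(t_\pi,A_i)=Z(t_\pi,\emptyset)$.

Let $\tau$ be a continuation of $\pi$. Close its open brackets up to and including the last bracket of $\pi$, using an arbitrary final label. The results are continuations of $\sigma'$, so $t_\pi[Q_i\cap\Omega_\tau]$ is infinite. By compactness, $t_\pi$ is nonconstant at some point of $Q_i\cap\Omega_\tau$. Hence $Q_i\cap Z(t_\pi,A_i)$ fills $\pi$. By induction its dimension exceeds $\beta_i$, a contradiction. ∎

**Proposition 10.** If an adequate clone contains $f\in T_2$ with $d(f)>\alpha\geq1$, then it contains $S_\alpha$.

*Proof.* After transposing if necessary, assume that the rows have dimension greater than $\alpha$. Write $d(P)$ for dimension with respect to these rows. Let $\mathcal B$ be the countable Boolean algebra generated by the sets $\{f_x=n\}$ and $\{f_x=f_{x'}\}$.

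Call a nonempty closed set $Q$ *$\beta$-rich* if $d(Q\cap O)>\beta$ whenever $O\in\mathcal B$ meets $Q$. Every closed $P$ with $d(P)>\beta$ contains a $\beta$-rich set. To obtain one, remove all $O\in\mathcal B$ with $d(P\cap O)\le\beta$, and apply (d1).

*Claim.* Let $Q$ be $\beta$-rich, let $O\in\mathcal B$ meet $Q$, and let $\beta'<\beta$. There are $x$ and a $\beta'$-rich set $Q'\subseteq Q\cap O$ such that $f_x[Q\cap O']$ is infinite whenever $O'\in\mathcal B$ meets $Q'$.

Choose $S\in K_f$ and $O_1\in\mathcal B$, with $O_1\subseteq O$ meeting $Q$, so that $S$ is free at every point of $Q\cap O_1$ and $r_f(S)$ is least possible. Put $A=\{f_z:z\in S\}$. Since $d(Q\cap O_1)>\beta$, there is $x$ with
$$d(Q\cap O_1\cap Z(f_x,A))>\beta'.$$
In particular, $x\notin S$. Let $Q'$ be a $\beta'$-rich subset of this set.

Suppose $O'$ meets $Q'$ and $F=f_x[Q\cap O']$ is finite. Then
$$O_2=(O_1\cap O')\setminus\bigcup_{a\in A\cup F}\{f_x=a\}$$
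belongs to $\mathcal B$ and contains $Q'\cap O'$. The set $S\cup\{x\}$ is free throughout $Q\cap O_2$, contradicting minimality. This proves the claim.

For an $\alpha$-word $\sigma$, let $\sigma^\circ$ be its initial segment ending at the innermost open bracket, or the empty word if there is none. We construct sets $O_\sigma\in\mathcal B$, decreasing along extensions. For words $\pi$ ending in $\mathsf o_\beta$, we also construct a $\beta$-rich set $Q_\pi$ and a number $u(\pi)$. We maintain
$$O_\sigma\cap Q_{\sigma^\circ}\ne\emptyset.$$

Start with $O_\emptyset=\Omega$ and an $\alpha$-rich set $Q_\emptyset$. Process the other words in a sequence of length $\omega$, each after its initial segments.

- If $\tau=\sigma\mathsf o_\beta$, apply the claim to $Q_{\sigma^\circ}$, $O_\sigma$ and $\beta$. This gives $u(\tau)$ and $Q_\tau$. Put $O_\tau=O_\sigma$.
- If $\tau=\sigma\mathsf c_n$, put $\pi=\sigma^\circ$. The set $Q_\pi$ was obtained from $Q_{\tau^\circ}$ by the claim, and it meets $O_\sigma$. Choose $k_\tau\in f_{u(\pi)}[Q_{\tau^\circ}\cap O_\sigma]$ different from all earlier $k_{\tau'}$. Put $O_\tau=O_\sigma\cap\{f_{u(\pi)}=k_\tau\}$.

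Choose a unary $e$ with $e(k_\tau)=\tau$. Each nonempty clopen set $O_w$ contains a principal ultrafilter, say at $v(w)$. Whenever $S_\alpha(\pi,w)$ is nonempty,
$$S_\alpha(\pi,w)=e\bigl(f(u(\pi),v(w))\bigr).$$
A definition by cases finishes the proof. ∎

## 7. The second coatom and Theorem C

A sequence $(t_x)_{x\in\mathbb N}$ of unary functions is *tame* if, for every ultrafilter $\mathcal U$ on $\mathbb N$ and every nonempty closed $Q\subseteq\Omega$, there are a nonempty relatively clopen $V\subseteq Q$ and $k\in\mathbb N$ such that
$$|t_x[V]|\le k\quad\text{for }\mathcal U\text{-almost all }x.$$
Let $\mathcal N$ consist of the members of $T_2$ whose rows and columns are tame.

The condition is automatic if $Q$ contains a principal ultrafilter, since that point is isolated. It is also automatic if $\mathcal U$ is principal or the sequence is constant: a single function $t$ either has $t[Q]=\emptyset$ or is constant on a nonempty relatively clopen subset of $Q$.

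**Lemma 11.** $\mathcal N$ is robust.

*Proof.* If $(t_x)$ is tame, so is $(t_{c(x)}\circ a)$ for unary $a,c$. To see this, apply tameness to $c(\mathcal U)$ and the image of $Q$ under $a$, and take a preimage. So only (∗) remains.

Let $t_x=f(g^1_x,\dots,g^n_x)$, where the $g^i$ and the flattenings of $f$ lie in $\mathcal N$. Fix $\mathcal U$ and $Q$. Below, "shrink" means pass to a nonempty relatively clopen subset.

First shrink $Q$ so that, for some finite $A$, the set $Q\cap Z(s,A)$ is nowhere dense in $Q$ for every row $s$ of every $g^i$. If this were impossible, successive shrinking would give rows $s_j$ and nonempty closed sets
$$Q_{j+1}\subseteq Q_j\cap Z(s_j,\{s_0,\dots,s_{j-1}\}).$$
A point in their intersection would contradict thinness. Further shrinking preserves the property obtained.

By tameness, shrink again so that, for suitable functions $c_1,\dots,c_k$,
$$\bigcup_i g^i_x[Q]\subseteq\{c_1(x),\dots,c_k(x)\}\quad\text{for }\mathcal U\text{-almost all }x.$$
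Consider the finitely many sequences $x\mapsto f(s_1,\dots,s_n)$ in which each $s_i$ is a fixed member of $A$, or is the constant $c_j(x)$ for a fixed $j$. Each comes from the rows of a flattening by the substitutions above, and so is tame. Shrink to a set $V$ witnessing tameness for all of them.

Every value in $t_x[V]$ is taken on a nonempty relatively open subset of $V$, and hence at a point outside all the $Z(g^i_x,A)$. For $\mathcal U$-almost all $x$, the function $t_x$ agrees at such a point with the $x$th term of one of our finitely many sequences. This bounds $|t_x[V]|$. Columns are symmetric, and membership in $T_2$ follows from Lemma 2. ∎

**Lemma 12.** $\max$ and all $S_\alpha$ belong to $\mathcal N$, but $B\notin\mathcal N$.

*Proof.* For the positive assertions, assume that $\mathcal U$ and all points of $Q$ are nonprincipal. Rows of $\max$ then have $t[Q]=\emptyset$, and columns of $S_\alpha$ take only the empty word as a value on $Q$.

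For the rows of $S_\alpha$, let $\Gamma=\{\tau:Q\cap\Omega_\tau\ne\emptyset\}$. The nonempty values of a row on $Q$ are pairwise incomparable members of $\Gamma$. If $\Gamma$ is a chain, take $V=Q$ and $k=2$. Otherwise choose incomparable $\tau_0,\tau_1\in\Gamma$. For some $i$, $\mathcal U$-almost all words are incomparable with $\tau_i$. Their rows are constant on $V=Q\cap\Omega_{\tau_i}$.

For $B$, compactness and Zorn's lemma give a minimal closed set $Q$ meeting $\Omega_s$ for every binary string $s$. By minimality, every nonempty relatively clopen $V\subseteq Q$ contains some $Q\cap\Omega_s$. Then $|B_n[V]|\ge2^{n-|s|}$ for $n\ge|s|$. So the rows of $B$ are not tame. ∎

**Lemma 13.** Let $C$ be a clone with $\mathcal O^{(1)}\subseteq C\subseteq\operatorname{Pol}(T_2)$. If $C^{(2)}$ is contained in none of $T_1$, $\mathcal N$, $D_0$, then $C$ is adequate.

*Proof.* We verify the hypotheses of Lemma 3.

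*The switch.* By (3), some $f\in C$ has a two-element free set $\{a,a'\}$, which we may assume is for its rows. Choose numbers $y_n$ so that all the values $f(a,y_n)$ and $f(a',y_n)$ are distinct. Sending the former to $n$ and the latter to $0$ yields $\operatorname{sel}\in C$.

An operation $g\in C^{(2)}\setminus T_1$ has a row $g(a_0,\cdot)$ and a column $g(\cdot,b_0)$ of infinite range. Choose $a_n,b_n$, $n\ge1$, so that $g(a_0,b_0)$ and all $g(a_n,b_0)$, $g(a_0,b_n)$ are distinct. A unary function of $g(a_x,b_y)$ gives $M\in C$ with $M(n,0)=M(0,n)=n$ for all $n$. Together, $M$ and $\operatorname{sel}$ yield $\operatorname{sw}$.

*Initial segments.* Choose $f\in C$ whose rows are not tame, witnessed by $\mathcal U$ and $Q$. Given finitely many nonempty relatively clopen subsets of $Q$, a single row can be chosen to take arbitrarily many values on each of them.

Put $V_\emptyset=Q$. Given $V_s$ for all binary strings of length $n-1$, choose $x_n$ and values $k_{s0},k_{s1}\in f_{x_n}[V_s]$, all distinct and new. Put $V_{si}=V_s\cap\{f_{x_n}=k_{si}\}$. Since $V_s\ne\emptyset$, there is $y_s$ with
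$$f(x_n,y_s)=k_{s\restriction n}\qquad(1\le n\le|s|).$$
So $C$ contains an operation agreeing with $B$ on this domain.

*The order.* We now have a $\{0,1\}$-valued $h\in C$ such that $h(n,s)$ is the $n$th bit of $s$ for $1\le n\le|s|$. Fix a nonprincipal ultrafilter. For $c\in\{0,1\}$, let $Y_c$ consist of the strings $s$ with $h(n,s)=c$ for almost all $n$.

There are $c$ and $n_0\geq1$ such that, for every $n\ge n_0$, some $s\in Y_c$ has $h(\cdot,s)=1-c$ on $[n_0,n]$. Otherwise there would be disjoint finite intervals $I_0,I_1$ of positive integers such that no $s\in Y_c$ has $h(\cdot,s)=1-c$ on $I_c$. A string with ones on $I_0$ and zeros on $I_1$ would then belong to neither $Y_c$.

We can therefore choose alternately $s_0,n_1,s_1,n_2,\dots$, with $s_j\in Y_c$ and $n_0<n_1<\cdots$, so that $h(n_i,s_j)=c$ exactly when $i>j$. Hence $\chi\in C$. ∎

**Proof of Theorem C.** Consider the list $T_1\cap T_2$, $\mathcal N$, $D_\xi$ $(\xi<\omega_1)$. All its members are robust.

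Let $C$ be a clone with $\mathcal O^{(1)}\subseteq C\subseteq\operatorname{Pol}(T_2)$. If $C^{(2)}$ lies in a listed set $H$, then $C\subseteq\operatorname{Pol}(H)$. Otherwise $C$ is adequate by Lemma 13, and $d$ is unbounded in $\omega_1$ on $C^{(2)}$. By Proposition 10, $C$ contains every $S_\alpha$. By Proposition 5, it contains $T_2$. By Theorem A, it equals $\operatorname{Pol}(T_2)$.

The sets $T_1\cap T_2$ and $\mathcal N$ are incomparable, as witnessed by $B$ and $\max$. Both contain all $S_\alpha$, so by Lemma 9 neither lies in any $D_\xi$. Each $D_\xi$ contains $B$ and $\max$, so it lies in neither of the first two sets. Finally, $S_{\gamma_\xi}\in D_\xi\setminus D_\eta$ for $\eta<\xi$.

For robust sets, $H\subseteq H'$ is equivalent to $\operatorname{Pol}(H)\subseteq\operatorname{Pol}(H')$. The listed clones thus form a cofinal family of proper subclones with exactly two maximal members, and all the assertions about full clones follow. For a binary clone $H$, apply the same argument to $C=\langle H\rangle$. ∎

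## 8. Proof of Theorem D

We use finite patterns that cannot simulate one another. The idea of obtaining such patterns from locally sparse graphs by counting comes from [6].

### The patterns

Write $[N]=\{0,\dots,N-1\}$. A $0/1$ matrix on $[N]^2$ is *$M$-sparse* if it has the form $1_E(\phi(x),\psi(y))$, where $\phi,\psi:[N]\to[N]$ and $E\subseteq[N]^2$ has at most $MN$ elements. There are at most $N^{2N}(N^2+1)^{MN}$ such matrices.

A $0/1$ array on $[N]^3$ is *$M$-simple* if it depends on at most two coordinates, or if there is a coordinate such that all slices obtained by fixing it are $M$-sparse. For fixed $M$ and $j$, the number of Boolean combinations of $j$ such arrays is $2^{O(N^2\log N)}$.

For every $g\geq2$ there is $\varepsilon>0$ such that, for all large $N$, some bipartite graph with $N$ vertices on each side has at least $N^{1+\varepsilon}$ edges and no cycle of length at most $g$. This is Erdős's deletion argument [1]: choose edges with probability $N^{-1+1/g}$, and delete an edge from each short cycle. The expected number of short cycles is $O(N)$.

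Put $N_{-1}=1$. Recursively choose $N_j>N_{j-1}$, a bipartite graph $G_j\subseteq[N_j]^2$, and $H_j\subseteq G_j\times[N_j]$, so that:

- $G_j$ has no cycle of length at most $2N_{j-1}$;
- $1_{H_j}$ is not a Boolean combination of $j$ arrays that are $(N_{j-1}+2)$-simple.

This is possible for large $N_j$, since there are at least $2^{N_j^{2+\varepsilon}}$ choices for $H_j$.

### The operation

Fix a complete analytic set $\mathcal A\subseteq2^{\mathbb N}$. It is the projection of the set of branches of a tree $\mathcal T$ on $2\times\mathbb N$ [7]. Number the finite binary strings bijectively by $s\mapsto j(s)$. For $\tau\in\mathcal T$, let $j(\tau)$ be the number of its first coordinate.

The first two arguments of $R$ range over $\mathcal T\times\mathbb N$, and the third over $\mathcal T\times\mathbb N^{<\omega}$. Put
$$R((\tau,i),(\tau,i'),(\tau',w))=1$$
if $\tau\preceq\tau'$, $|\tau|<|w|$, and $(i,i',w(|\tau|))\in H_{j(\tau)}$. In all other cases put $R=0$.

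For $a\in2^{\mathbb N}$, put
$$g_a((\ell,i),(\ell,i'),w)=1$$
if $\ell<|w|$ and $(i,i',w(\ell))\in H_{j(a\restriction\ell)}$. In all other cases put $g_a=0$.

The map $a\mapsto g_a$ is continuous. The clone $\langle R\rangle_1$ is analytic, being generated by a Borel set [3]. It therefore suffices to prove
$$a\in\mathcal A\iff g_a\in\langle R\rangle_1.$$

If $(\tau_\ell)$ is a branch over $a$, the substitutions $(\ell,i)\mapsto(\tau_\ell,i)$ and $w\mapsto(\tau_{|w|},w)$ turn $R$ into $g_a$.

### Recovering a branch

A *query* is an operation $R(u_1(x_{i_1}),u_2(x_{i_2}),u_3(x_{i_3}))$ with unary $u_1,u_2,u_3$. Every member of $\langle R\rangle_1$ is essentially unary or is a function of finitely many queries. This follows by induction on terms: an argument of $R$ that is a function of queries has finite range, so we can substitute each possible constant and select the correct result.

Suppose $g_a\in\langle R\rangle_1$. Then $g_a$ is a Boolean combination of finitely many operations, say $k$. Each either depends on at most two variables or is a *full* query, meaning that it uses each of the three variables once.

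Let $X_\ell=\{\ell\}\times[N_{j(a\restriction\ell)}]$. Say that one of these full queries $q$ *uses $\tau$ at $(\ell,w)$* if $\tau$ has first coordinate $a{\restriction}\ell$ and, for some $x,y\in X_\ell$, we have $q(x,y,w)=1$ with node $\tau$ in the first two arguments of $R$.

*Claim.* If $j=j(a{\restriction}\ell)\ge k$, there is $c_\ell<N_j$ such that, whenever $w(\ell)=c_\ell$, some full query uses a node at $(\ell,w)$.

Otherwise, put $N=N_j$ and choose for every $c<N$ a word $w_c$ with $w_c(\ell)=c$ such that no node is used at $(\ell,w_c)$. Restrict all the operations to
$$X_\ell\times X_\ell\times\{w_c:c<N\}\cong[N]^3.$$
The restriction of $g_a$ is $1_{H_j}$.

In a full query, fix the variable supplied to the third argument of $R$. The resulting matrix is pulled back from a bipartite graph with at most $N$ vertices on each side. This graph is a disjoint union, over nodes $\tau$, of subgraphs of $G_{j(\tau)}$.

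- The parts with $j(\tau)=j$ have no edges, by the choice of the $w_c$.
- The parts with $j(\tau)<j$ have degrees at most $N_{j-1}$, and contribute at most $N_{j-1}N$ edges.
- The parts with $j(\tau)>j$ have no cycles of length at most $2N$. They form a forest and contribute fewer than $2N$ edges.

All $k$ restricted operations are thus $(N_{j-1}+2)$-simple. This contradicts the choice of $H_j$ and proves the claim.

The claim applies to all $\ell\ge\ell_0$, for some $\ell_0$. Put $c_\ell=0$ for $\ell<\ell_0$, and let $w^m=(c_0,\dots,c_{m-1})$. For $\ell_0\le\ell<m$, some full query uses a node at $(\ell,w^m)$.

For fixed $\ell$, only finitely many query–node pairs can occur, because at least one of the first two arguments of $R$ is a unary image of a member of the finite set $X_\ell$. Fix a nonprincipal ultrafilter on the indices $m$. For each $\ell\ge\ell_0$, choose a pair $(q_\ell,\tau_\ell)$ that occurs for almost all $m$. There is an infinite set $I$ on which $q_\ell$ is a single query $q$.

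For $\ell<\ell'$ in $I$, choose an $m$ that works for both. If $q$ supplied $w$ to one of the first two arguments of $R$, then $w^m$ would determine the node used. This would give $\tau_\ell=\tau_{\ell'}$, although their lengths differ. So $q$ supplies $w$ to the third argument. Both nodes are then initial segments of the node in that argument, and hence $\tau_\ell\prec\tau_{\ell'}$.

The nodes $\tau_\ell$, $\ell\in I$, determine a branch of $\mathcal T$ over $a$. Thus $a\in\mathcal A$. ∎
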